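\documentclass[a4paper,11pt]{article}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathrm{C}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\tp}{\mathrm{t}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\GammaL}{\Gamma L}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\title{Eisenstein lattices and Brauer's $k(B)$-Conjecture for $3$-blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
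Ardito and Sambale showed that $k(B)\le|D|$ for every $3$-block $B$ whose
defect group $D$ is abelian of rank at most $5$ or has order at most $81$.
We give a shorter proof which needs no computer. Their determination of Cartan
matrices is replaced by an argument with lattices over the Eisenstein integers
and by a partition of the characters into triples. Along the way we show that a
$3$-block has at most $|D|$ characters of height $0$ whenever one of its major
subsections has at most five irreducible Brauer characters.
\end{abstract}

\section{Introduction}

Let $B$ be a $p$-block of a finite group $G$ with defect group $D$, and let
$k(B)$ and $l(B)$ be the numbers of its irreducible ordinary and Brauer
characters. Brauer conjectured that $k(B)\le|D|$. For $p=3$, Ardito and
Sambale~\cite{AS} proved this when $D$ is abelian of rank at most $5$ and when
$|D|\le81$. We reprove both results, as Theorems~\ref{abel} and~\ref{nonabel}.
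We begin with the strategy.

As in \cite{AS} and its predecessors, we choose $z\in\Z(D)$ and a Brauer
correspondent $b_z$ of $B$ in $\C_G(z)$. If $C$ is the Cartan matrix of $b_z$,
then $|D|C^{-1}$ is the Gram matrix of a lattice $\Lambda$, and the geometry of
$\Lambda$ bounds $k(B)$. In \cite{AS} the local configurations are taken from
the group libraries of GAP, and the candidates for $C$ are computed in each of
them with Plesken's algorithm. Two features of the prime $3$ make this
unnecessary. First, $\Lambda$ lies in a unimodular Hermitian lattice over the
Eisenstein integers, and in rank at most $5$ such a lattice has an orthonormal
basis. Second, under mild conditions a symmetric integral matrix $T$ with
$T^2=3T$ is a direct sum of $3\times3$ matrices of two explicit types.

The first feature is used in Section~2 to settle the case $l(b_z)\le5$ for
characters of height $0$. The second is the subject of Section~3. In Section~4
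we apply it to two actions of inertial quotients of order $8$, and in Section~5
we show that these are the only new cases for abelian $D$. The last section
deals with non-abelian $D$. There the matrix $T$ comes from the characters of
$b_z$ which are non-trivial on $z\in D'$.

Several ideas have earlier sources. Robinson~\cite{Robinson} bounded $k(B)$ by
a single linear form when $\Lambda$ contains a vector of norm $1$, and related
generalized characters were used by Gow~\cite{Gow} and
Robinson--Thompson~\cite{RT} for the $k(GV)$-problem. Sambale proved the
conjecture for $l(B)\le3$ in \cite{C3}, and he used Mordell's theorem on sums of
squares to embed a Cartan lattice of small rank in \cite[Theorem~8]{C4}.
Lemma~\ref{Z8} is a Hermitian variant of his determinant estimate
\cite[Lemma~4]{C3}. The two actions of order $8$, and the division of the groups
of order $81$ by their centers, already appear in \cite{AS}. No result of
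\cite{AS} is used here.

Like \cite{AS}, we depend on the theorem of Kessar--Malle, and thus on the
classification of finite simple groups, and on the work of Usami and Puig on
inertial quotients of order at most $4$. A proof of the numerical blockwise
Alperin Weight Conjecture was recently announced in \cite{OpenAI}. Combined with
the solution of the $k(GV)$-problem~\cite{GMRS}, it would give $k(B)\le|D|$ for
all abelian $D$. We use neither of these much deeper results.

\section{The lattice of a major subsection}

From now on $p=3$ and $D\ne1$. Our references for blocks and fusion systems are
\cite{habil} and \cite{AKO}. We write $Z_n$ for a cyclic group of order $n$,
$h(\chi)$ for the height of $\chi$, and $k_0(B)$ for the number of characters of
height $0$ in $B$. Let $\mathcal F$ be the fusion system of $B$, and regard the
inertial quotient $E$ as a $3'$-group of automorphisms of $D$.

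Each fully centralized $u\in D$ gives a subsection $(u,b_u)$, where $b_u$ has
defect group $\C_D(u)$. We denote the Cartan matrix of $b_u$ by $C_u$ and the
generalized decomposition matrix by $Q_u$. The block $b_u$ dominates a block
$\overline{b_u}$ of $\C_G(u)/\langle u\rangle$ with defect group
$\C_D(u)/\langle u\rangle$, fusion system $\C_{\mathcal F}(u)/\langle u\rangle$
and Cartan matrix $C_u/|\langle u\rangle|$. If $u\in\Z(D)$, both blocks have
inertial quotient $\C_E(u)$ (see \cite[Lemmas~2 and~3]{C4}). By Brauer's formula,
$k(B)$ is the sum of the $l(b_u)$ over the $\mathcal F$-classes of $D$. We quote
four results.
\begin{enumerate}[(A)]
\item If $D$ is abelian, then $k_0(B)=k(B)$ (Kessar--Malle~\cite{KM}).
\item If $D$ is abelian and $|E|\le4$, then $B$ is perfectly isometric to its
Brauer correspondent in $\N_G(D)$ (Usami and Puig~\cite{Usami,PU1,PU2}). Hence,
for cyclic $E$, the Cartan matrix of $B$ is that of $D\rtimes E$ up to basic
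sets and $l(B)=|E|$. For non-cyclic $E$ we have $l(B)\in\{1,4\}$.
\item If $W$ is a real matrix with $xWx^\tp\ge1$ for all
$0\ne x\in\ZZ^{l(b_u)}$, then $k_0(B)\le\tr(WC_u)$. Here $C_u$ may be taken with
respect to any basic set (\cite[Theorem~B]{Bound}).
\item If $D$ is abelian and $\C_E(u)$ has prime order for some $u\in D$, then
$k(B)\le|D|$ (\cite[Proposition~11]{C4}).
\end{enumerate}
A block of defect at most $1$ has Cartan matrix $(1)$, $(3)$ or
$\bigl(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\bigr)$. Taking $W=(1)$ or
$W=W_2:=\frac12\bigl(\begin{smallmatrix}2&-1\\-1&2\end{smallmatrix}\bigr)$ in
(C), we find
\begin{equation}\label{olsson}
k_0(B)\le|\C_D(u)|\qquad\text{if }|\C_D(u):\langle u\rangle|\le3.
\end{equation}

Now fix $z\in\Z(D)$, and put $b:=b_z$ and $l:=l(b)$. The \emph{lattice} of
$(z,b)$ is $\Lambda:=\ZZ^l$ with the form
\[(x,y):=|D|\,xC_z^{-1}\overline y^\tp\qquad(x,y\in\CC^l).\]
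It is positive definite and integral, and its determinant is a power of $3$.
The trivial subsection of $b$ has the same lattice. Let $\zeta$ be a root of
unity of order $|D|$, let $\omega:=e^{2\pi i/3}$, and let $\nu$ be a $3$-adic
valuation with $\nu(3)=1$. The row $d^z_\chi$ of $Q_z$ belonging to
$\chi\in\Irr(B)$ lies in $\ZZ[\zeta]^l$. The relation
$Q_z^\tp\overline{Q_z}=C_z$ gives
\begin{equation}\label{frame}
\sum_{\chi\in\Irr(B)}|(d^z_\chi,x)|^2=|D|(x,x)\quad(x\in\CC^l),\qquad\qquad
\sum_{\chi\in\Irr(B)}(d^z_\chi,d^z_\chi)=|D|\,l.
\end{equation}
We say that $x\in\ZZ[\zeta]^l$ has \emph{height $0$} if $\nu((x,x))=0$. The
following facts are essentially due to Brauer.

\begin{Lem}\label{val}
The form on $\Lambda$ has rank $1$ modulo $3$. For $\chi\in\Irr(B)$ and
$x\in\ZZ[\zeta]^l$ we have $\nu((d^z_\chi,x))\ge h(\chi)$, with equality if and
only if $x$ has height $0$.
\end{Lem}
\begin{proof}
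View $x$ as a combination of the Brauer characters of $b$. Let $\eta$ be the
class function on $G$ which vanishes outside the $3$-section of $z$ and
satisfies $\eta(zg)=\overline{x(g)}$ for $3$-regular $g\in\C_G(z)$. Put
$s:=\sum_{g\in G}\eta(g)g$. By Brauer's second main theorem,
\[(d^z_\chi,x)=\frac{\chi(1)}{|G:D|}\cdot\frac{\chi(s)}{\chi(1)}.\]
The first factor has valuation $h(\chi)$. The second is a value of a central
character. It is therefore an algebraic integer whose residue $f(x)$ does not
depend on $\chi\in\Irr(B)$.

The rows of the ordinary decomposition matrix of $b$ generate $\Lambda$. So the
same formula for the trivial subsection of $b$ shows that the form has rank at
most $1$ modulo $3$. If $h(\chi)=0$, then $d^z_\chi$ has height $0$ by
\cite[Proposition~1.36]{habil}. Thus the rank is $1$, and $f(x)\ne0$ exactly when
$x$ has height $0$.
\end{proof}

In particular, $d^z_\chi\ne0$, and $d^z_\chi$ has height $0$ if and only if
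$\chi$ does. If $h(\chi)>0$, then $\nu((d^z_\chi,d^z_\chi))>h(\chi)$. For $z^3=1$
the numbers $(d^z_\chi,d^z_\chi)$ are positive integers, and those with
$h(\chi)>0$ are divisible by $9$. Hence \eqref{frame} yields
\begin{equation}\label{nine}
k_0(B)+9\bigl(k(B)-k_0(B)\bigr)\le|D|\,l(b_z)\qquad\text{if }z^3=1.
\end{equation}
The vectors of $\Lambda$ which do not have height $0$ form a subgroup
$\Lambda_0$ of index $3$, the radical of the form modulo $3$.

\begin{Prop}\label{five}
If $l(b_z)\le5$ for some $z\in\Z(D)$, then $k_0(B)\le|D|$.
\end{Prop}
\begin{proof}
The form can be diagonalized over the localization $\ZZ_{(3)}$. So there are
pairwise orthogonal $y_1,\ldots,y_l\in\Lambda$ which span a sublattice of index
prime to $3$. Let $a_i:=\nu((y_i,y_i))$. By Lemma~\ref{val} we may assume that
$a_1=0$ and $a_i>0$ for $i>1$. With $\theta:=\sqrt{-3}$ define
\[U:=\ZZ[\omega]\Lambda+\sum_{i=1}^l\ZZ[\omega]\theta^{-a_i}y_i.\]
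Locally at $\theta$, the $\theta^{-a_i}y_i$ form an orthogonal basis of $U$ whose
norms are units. At every other prime, $U$ agrees with $\ZZ[\omega]\Lambda$.
Hence $U$ is a positive definite unimodular Hermitian $\ZZ[\omega]$-lattice. By
Feit~\cite{Feit}, every such lattice of rank at most $5$ has an orthonormal basis.

Since $(y_1,y_1)$ is prime to $3$, some member $e$ of this basis satisfies
$\theta\nmid(y_1,e)$. On the other hand, $\theta\mid(y_i,e)$ for $i>1$. If
$h(\chi)=0$, then $d^z_\chi=\sum c_iy_i$ with all $\nu(c_i)\ge0$ and $\nu(c_1)=0$.
Therefore $\alpha_\chi:=(d^z_\chi,e)$ is a non-zero element of $\ZZ[\zeta]$. The
Galois conjugates of $|\alpha_\chi|^2$ are positive and their product is an
integer, so their mean is at least $1$. By \eqref{frame},
$\sum_{\chi\in\Irr(B)}|(d^z_\chi,e)|^2=|D|$. Averaging this equation over the
Galois group of $\QQ(\zeta)$ proves the claim.
\end{proof}

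\section{Triples of characters}

Let $1_n$ be the identity matrix and $J_n$ the all-ones matrix of size $n$.

\begin{Lem}\label{matrix}
Let $T=(t_{ij})$ be a symmetric integral matrix with $T^2=3T$ and all
$t_{ii}\in\{1,2\}$. Suppose that $vT=3v$ for an integral vector $v$ whose entries
are prime to $3$. Then, after permuting the coordinates and changing their
signs, $T$ is a direct sum of copies of $J_3$ and $3\cdot1_3-J_3$.
\end{Lem}
\begin{proof}
Change signs so that $v\equiv(1,\ldots,1)\pmod3$. Then all row sums of $T$ are
divisible by $3$. Since $\sum_{j\ne i}t_{ij}^2=t_{ii}(3-t_{ii})=2$, row $i$ has
exactly two non-zero entries off the diagonal. Both are $1$ if $t_{ii}=1$, and
both are $-1$ if $t_{ii}=2$. So if $i\ne j$ and $t_{ij}\ne0$, then
$t_{ii}=t_{jj}$ and
\[\sum_{m\ne i,j}t_{im}t_{mj}=(3-2t_{ii})t_{ij}=1.\]
Thus the graph of $T$ is $2$-regular and each of its edges lies in a triangle.
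It is therefore a disjoint union of triangles.
\end{proof}

The two types of summands have rank $1$ and $2$, respectively.

Now let $b$ be a block with abelian defect group $P$ and inertial quotient $H$.
The notation $b_u$, $Q_u$, $C_u$ refers to the subsections of $b$. For $u$
running through representatives of the $H$-orbits on $P$, the matrices
$\pi_u:=Q_uC_u^{-1}\overline{Q_u}^\tp$ are mutually orthogonal Hermitian
projections with sum $1_{k(b)}$. The rank of $\pi_u$ is $l(b_u)$. Its diagonal
entries $(d^u_\chi,d^u_\chi)/|P|$ are positive. For an $H$-invariant subset
$S\subseteq P$, let $\pi_S$ be the sum of the $\pi_u$ over the orbits in $S$.

By the $*$-construction of Brou\'e--Puig~\cite{BP}, the matrix
$\sum\lambda(u)\pi_u$ is integral for every $H$-invariant generalized character
$\lambda$ of $P$. It is a permutation matrix if $\lambda$ is linear (see
\cite[Lemma~10]{C4}). If in addition $\lambda\ne1$, this permutation has no fixed
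point, because all $\pi_u$ have positive diagonal. The use of these permutations
in the next proof follows \cite[Proposition~11]{C4}.

\begin{Lem}\label{triples}
Let $P=P_0\times Z\times N$ with $H$-invariant factors, where $|Z|=3$ and $H$
centralizes $P_0$. Put $n:=|P_0|$. Then, up to order and signs of the characters,
$3n\pi_N$ is a direct sum of $m_1$ copies of $J_3\otimes J_n$ and $m_2$ copies of
$(3\cdot1_3-J_3)\otimes J_n$ for some $m_1,m_2\ge0$. In particular,
\[k(b)=3n(m_1+m_2),\qquad\rk\pi_N=m_1+2m_2,\qquad
\rk\pi_{ZN\setminus N}=2m_1+m_2.\]
\end{Lem}
\begin{proof}
The group $\Irr(P/ZN)$ acts semiregularly on $\Irr(b)$, and the sum of its
permutation matrices is $n\pi_{ZN}$. So we may write
$n\pi_{ZN}=1_{k(b)/n}\otimes J_n$. The regular character of $P/N$ shows that
$3n\pi_N$ is integral. Since $\pi_N=\pi_{ZN}\pi_N\pi_{ZN}$, we get
$3n\pi_N=T\otimes J_n$ with $T$ symmetric and integral and $T^2=3T$. Both $\pi_N$
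and $\pi_{ZN}-\pi_N$ have positive diagonal, so the diagonal entries of $T$ are
$1$ or $2$. By (A) and Lemma~\ref{val}, any row of $|P|\pi_1$ has entries prime to
$3$. It is fixed by $\pi_N$ and hence provides the vector $v$ required in
Lemma~\ref{matrix}.
\end{proof}

\section{Local blocks of inertial index 8}

We keep the notation $b$, $P$, $H$ and put $l:=l(b)$. Let $\Lambda$ be the
lattice of the trivial subsection of $b$.

\begin{Lem}\label{Z8}
In the situation of Lemma~\ref{triples}, suppose that $N\cong Z_3^2$ and that
$H\cong Z_8$ acts regularly on $N\setminus\{1\}$. Then $(x,x)\ge l$ for all
$0\ne x\in\Lambda$.
\end{Lem}
\begin{proof}
Let $1\ne u\in N$. Then $l(b_u)=1$ and $u$ is conjugate to $u^{-1}$. So
$v:=Q_u^\tp$ is an integral row with $vv^\tp=|P|=27n$, and its entries are prime
to $3$ by (A) and Lemma~\ref{val}. Moreover, $\pi_N=\pi_1+v^\tp v/|P|$ has rank
$l+1$.

By Lemma~\ref{triples}, $3n\pi_N=\sum_{j=0}^l\overline{f_j}^\tp f_j$ with pairwise
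orthogonal rows $f_j$ of norm $3n$. Namely, a summand of rank $1$ contributes
$(1,1,1)\otimes(1,\ldots,1)$, and a summand of rank $2$ contributes
$(1,\omega,\omega^2)\otimes(1,\ldots,1)$ and its complex conjugate. Write
$v=\sum\alpha_jf_j$, so that $\sum|\alpha_j|^2=9$.

We claim that all $\alpha_j$ are non-zero elements of $\ZZ[\omega]$. For a summand
of rank $1$, the coefficient is an entry of $v$. On a summand of rank $2$, the row
$v$ takes values $v_1,v_2,v_3$ with sum $0$. Being prime to $3$, they are
congruent modulo $3$. The two coefficients are $(v_1+\omega v_2+\omega^2v_3)/3$
and its conjugate. They lie in $\ZZ[\omega]$, and they are non-zero because
$v_1\ne0$.

Now write $0\ne x\in\Lambda$ as $x=yQ_1$ with $y\in\ZZ^{k(b)}$, and put
$\beta_j:=y\overline{f_j}^\tp\in\ZZ[\omega]$. Lagrange's identity gives
\[(x,x)=|P|\,y\pi_1y^\tp
=9\sum_j|\beta_j|^2-\Bigl|\sum_j\overline{\alpha_j}\beta_j\Bigr|^2
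=\sum_{i<j}|\alpha_i\beta_j-\alpha_j\beta_i|^2.\]
As $(x,x)>0$, the $l+1$ quotients $\beta_j/\alpha_j$ are not all equal. Hence at
least $l$ terms of the last sum are positive integers.
\end{proof}

The second action is the following one of the dihedral group
$D_8=\langle\sigma,\tau\rangle$ of order $8$:
\begin{equation}\label{action}
\begin{gathered}
P=P_0\times\langle x,y,w\rangle,\qquad\langle x,y,w\rangle\cong Z_3^3,\qquad
[P_0,D_8]=1,\\
\sigma\colon(x,y,w)\mapsto(x^{-1},y,w),\qquad
\tau\colon(x,y,w)\mapsto(y,x,w^{-1}).
\end{gathered}
\end{equation}

\begin{Lem}\label{D8}
If $H\cong D_8$ acts on $P$ as in \eqref{action}, then $l\le5$.
\end{Lem}
\begin{proof}
Let $Z:=\langle w\rangle$ and $N:=\langle x,y\rangle$. The non-trivial $H$-orbits
on $ZN$ and their stabilizers are listed below. The last row comes from (B).
\[\begin{array}{c|cc|cccc}
u&x&xy&w&xw&xw^{-1}&xyw\\\hline
\C_H(u)&Z_2&Z_2&Z_2^2&Z_2&Z_2&1\\
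l(b_u)&2&2&1\text{ or }4&2&2&1
\end{array}\]
By Lemma~\ref{triples},
\[m_1+2m_2=l+4,\qquad 2m_1+m_2=l(b_w)+5.\]
The stabilizer $\langle\tau\rangle$ of $xy$ inverts $xy^{-1}$ and $w$. So by (B),
$C_{xy}=3n\bigl(\begin{smallmatrix}5&4\\4&5\end{smallmatrix}\bigr)$ up to basic
sets. Now (A) and (C) with $W=W_2$ give $k(b)\le18n$, that is, $m_1+m_2\le6$.
Adding the two equations yields $l+l(b_w)\le9$, and we are done if $l(b_w)=4$.

Let $l(b_w)=1$. Then $l=8-3m_1$, and we have to exclude $m_1=0$. In that case
$k(b)=18n$ and all diagonal entries of $\pi_{ZN\setminus N}$ equal $1/(3n)$. Fix
$\chi\in\Irr(b)$ and put $a_u:=(d^u_\chi,d^u_\chi)$. Since $xw^{-1}$ is conjugate
to $(xw)^{-1}$, we obtain
\[a_w+2a_{xw}+a_{xyw}=9.\]
The integers $a_w$ and $a_{xyw}$ are norms of elements of $\ZZ[\omega]$ and are
prime to $3$. So both are $1$ modulo $3$, which forces $a_{xw}=2$. The sum of the
$a_{xw}$ over all $\chi$ is then $36n$, whereas it equals $2|P|=54n$ by
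\eqref{frame}.
\end{proof}

\section{Abelian defect groups}

It remains to find a suitable element $z$. This is a question about linear groups.

\begin{Lem}\label{linear}
Let $E$ be an irreducible $3'$-subgroup of $\GL(n,3)$ with $n\le5$, and let
$V:=\FF_3^n$. Then there is $0\ne v\in V$ such that $H:=\C_E(v)$ satisfies one of
the following:
\begin{enumerate}[(i)]
\item $|H|\le n$;
\item $n=4$ and $H\cong Z_8$;
\item $n\ge4$ and $H$ lies in a group $D_8$ which acts on $V$ as in
\eqref{action}.
\end{enumerate}
If $n=3$, then $H=1$. In all cases $H$ has a regular orbit on $V$.
\end{Lem}
\begin{proof}
The order of $E$ divides $2^{10}\cdot5\cdot11^2\cdot13$. The only non-abelian
simple $3'$-groups are the Suzuki groups $\mathrm{Sz}(q)$ (see
\cite{Glauberman}), where $q\ge8$ is an odd power of $2$. Their orders are
divisible by $q^2(q-1)$, so none of them is involved in $E$. Thus $E$ is solvable.
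Let $F$ be its Fitting subgroup, so that $\C_E(F)\le F$.

If $F$ is not a $2$-group, then $E$ has a normal subgroup of order $5$, $11$ or
$13$. Its faithful irreducible modules have dimension $4$, $5$ or $3$,
respectively. By Clifford's theorem it is irreducible on $V$, and so
$E\le\GammaL(1,3^n)$. The same inclusion holds, up to conjugation, if $n\le2$. The
stabilizer of $1\in\FF_{3^n}$ is then a $3'$-subgroup of $Z_n$, and (i) holds. So
let $F$ be a $2$-group and $n\ge3$.

\textbf{Case 1:} $n\in\{3,5\}$.\\
The irreducible constituents of $V$ under $F$ have a common dimension which is a
power of $2$. Hence they have dimension $1$. Since $F$ is not scalar and $n$ is a
prime, $E$ is monomial and induces a transitive $3'$-subgroup of $S_n$. It follows
that $n=5$ and $E\le Z_2\wr\AGL(1,5)$. The stabilizer of $v:=(1,1,1,0,0)$ in this
wreath product is generated by the sign changes of the last two coordinates and by
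a double transposition which interchanges them. This gives (iii).

\textbf{Case 2:} $n=4$ and $E$ is a $2$-group.\\
We may assume that $E$ lies in the Sylow $2$-subgroup $\GammaL(1,9)\wr Z_2$ of
$\GL(4,3)$. The stabilizer of $v:=(1,1)\in\FF_9^2$ in that group is
$\mathrm{Gal}(\FF_9/\FF_3)\wr Z_2$. Again (iii) holds, with $x=(i,0)$, $y=(0,i)$
and $w=(1,-1)$, where $i^2=-1$.

\textbf{Case 3:} $n=4$ and $E$ is not a $2$-group.\\
Since $|F|\le2^9$, the group $F$ has no automorphism of order $13$. Hence
$|E|=2^a\cdot5$. Let $t\in E$ have order $5$. Then $F\langle t\rangle\unlhd E$ and
$1\ne K:=[F,t]\unlhd E$. As $t$ is irreducible on $V$ and cannot permute four or
fewer subspaces non-trivially, $V$ is homogeneous under every normal subgroup of
$E$. So the abelian normal subgroups of $E$ are cyclic. In particular, $t$
centralizes every characteristic abelian subgroup of $K=[K,t]$. By
\cite[(24.7)]{Aschbacher}, $K$ is special, and hence extraspecial. It has a
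faithful representation of degree $4$ and an automorphism of order $5$, so
$K\cong D_8*Q_8$. Then $\C_E(K)=\{\pm1\}$ and $E/K$ embeds in $\Out(K)\cong S_5$.
Therefore $E/K\le\AGL(1,5)$.

Take any $v\ne0$. Since $t$ has no non-zero fixed point, $H$ is a $2$-group, and
$H/(H\cap K)$ is cyclic of order at most $4$. As $-1\notin H$ and $K$ has $2$-rank
$2$, we have $|H\cap K|\le2$. So (i) or (ii) holds unless $H\cong Z_4\times Z_2$.
In that case an $H$-invariant complement of $\langle v\rangle$ is a sum of a line
and an irreducible plane. The kernel of $H$ on the plane is generated by a
reflection $r$. Since $K$ contains no reflections, $r$ maps to an involution of
$\AGL(1,5)$. Hence $rr^t$ has order divisible by $5$. But $rr^t$ fixes a plane
pointwise, a contradiction.

Finally, an abelian $3'$-group has a regular orbit on every faithful module, and
in (iii) the vector $xyw$ has trivial stabilizer.
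\end{proof}

\begin{Thm}\label{abel}
If $B$ is a $3$-block with abelian defect group $D$ of rank at most $5$, then
$k(B)\le|D|$.
\end{Thm}
\begin{proof}
By \cite[Theorem~5.2.2]{Gorenstein}, $D=D_1\times D_2$ with $E$-invariant factors,
where $D_1$ is elementary abelian and every element of $\Omega(D_2)$ is a cube in
$D_2$.

We first treat $D_2$ as in \cite[Proposition~19]{C4}. Applying Lemma~\ref{linear}
to the irreducible summands of $\Omega(D_2)$, we find $v,v'\in\Omega(D_2)$ with
$\C_E(v)\cap\C_E(v')=\C_E(\Omega(D_2))=\C_E(D_2)$. By coprime action, $v$ has a
cube root $u\in D_2$ which is fixed by $\C_E(v)$. An element of $E$ fixing
$z_2:=uv'$ fixes $z_2^3=v$, and then also $u$ and $v'$. Hence
$\C_E(z_2)=\C_E(D_2)$.

Next write $D_1=V_1\times\ldots\times V_m$ with irreducible $V_i$, and choose
$v_i\in V_i$ by Lemma~\ref{linear}. Put $z:=v_1\cdots v_mz_2$ and $H:=\C_E(z)$.
If all $V_i$ have dimension at most $3$, then $|H|\le4$, because at most two of
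them have dimension $2$. Otherwise $V_1$, say, has dimension at least $4$. Then
$H$ centralizes all other factors, so it is a subgroup of the stabilizer described
in Lemma~\ref{linear} for $V_1$. This leaves four possibilities.

If $|H|\le4$, or if $H\cong D_8$ acts as in \eqref{action}, then $l(b_z)\le5$ by
(B) or Lemma~\ref{D8}. Here Proposition~\ref{five} and (A) apply. If $|H|=5$, we
use (D). If $H\cong Z_8$, then $V_1=\langle v_1\rangle\times Z\times N$ with
$H$-invariant factors, where $N$ is faithful of dimension $2$. By Lemma~\ref{Z8},
we may take $W=|D|C_z^{-1}/l(b_z)$ in (C), and $k(B)=k_0(B)\le|D|$.
\end{proof}

\section{Non-abelian defect groups}

For defect groups of class $2$, the characters of positive height reveal the
structure of the lattice.

\begin{Lem}\label{central}
Let $b$ be a block of $G$ with non-abelian defect group $D$ of order at most $81$.
Suppose that $D'\le A\le D\cap\Z(G)$, and let $\overline b$ be the dominated block
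of $G/A$. Let $\Lambda$ be the lattice of the trivial subsection of $b$, with rows
$d_\chi$. Choose $\lambda\in\Irr(A)$ non-trivial on $D'$, and put
$X:=\Irr(b\,|\,\lambda)$ and $e_\chi:=d_\chi/3$ for $\chi\in X$. Then all
$\chi\in X$ have height $1$, and the following holds.
\begin{enumerate}[(i)]
\item If $|D:A|=9$, then the $e_\chi$ form an orthonormal basis of $\QQ\Lambda$.
Moreover $k(\overline b)\le9$, and $k(\overline b)\le6$ unless $l(b)=1$.
\item If $|D:A|=27$, then $x=\frac13\sum_{\chi\in X}(x,e_\chi)e_\chi$ for all
$x\in\CC\Lambda$. After changing signs, the $e_\chi$ fall into mutually orthogonal
triples $e_1,e_2,e_3$. Each triple either has rank $1$, with $e_1=e_2=e_3$ of norm
$1$, or has rank $2$, with $e_1+e_2+e_3=0$ and all $e_i$ of norm $2$.
\end{enumerate}
\end{Lem}
\begin{proof}
If $\chi$ lies over $\mu\in\Irr(A)$, then $d^a_\chi=\mu(a)d_\chi$ for $a\in A$.
The orthogonality relations for these subsections give, for every $\mu$,
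\begin{equation}\label{parts}
\sum_{\chi\in\Irr(b|\mu)}d_\chi^\tp d_\chi=\overline C,\qquad\text{and hence}\qquad
\sum_{\chi\in\Irr(b|\mu)}(x,d_\chi)d_\chi=|D:A|\,x,
\end{equation}
where $\overline C$ is the Cartan matrix of $\overline b$.

If some $\chi\in X$ had height $0$, then $\lambda$ would extend to $D$ (see
\cite[Theorem~4.4]{Murai}), which is impossible. So by Lemma~\ref{val}, the Gram
matrix $T:=((e_\chi,e_\psi))_{\chi,\psi\in X}$ is integral with positive diagonal.
By \eqref{parts}, $T^2=\frac19|D:A|\,T$. If $|D:A|=9$, it follows that $T$ is the
identity matrix.

If $|D:A|=27$, then $|D|=81$, $|A|=3$ and $|\Z(D)|=9$. For fixed $\chi$, the
contributions $d^u_\chi|D|C_u^{-1}\overline{d^u_\chi}^\tp$ of all subsections add
up to $81$. Each of the three elements of $A$ contributes $(d_\chi,d_\chi)$, and
the elements of $\Z(D)\setminus A$ contribute a positive amount. So the diagonal
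entries of $T$ are $1$ or $2$.

In both cases $(d_\chi,d_\chi)\in\{9,18\}$, whence $h(\chi)=1$ for $\chi\in X$. By
Lemma~\ref{val}, $(x,e_\chi)$ is an integer prime to $3$ whenever $x\in\Lambda$
has height $0$. Now (ii) follows from \eqref{parts} and Lemma~\ref{matrix} with
$v=((x,e_\chi))_{\chi\in X}$.

Finally, let $|D:A|=9$ and take $\mu=1$ in \eqref{parts}. The vectors
$((d_\psi,e_\chi))_{\psi\in\Irr(\overline b)}$ for $\chi\in X$ are pairwise
orthogonal of norm $9$. By (A), their entries are prime to $3$, so
$k(\overline b)\in\{3,6,9\}$. Two vectors with nine entries $\pm1$ cannot be
orthogonal. This completes the proof of (i).
\end{proof}

\begin{Lem}\label{eighteen}
Suppose that $|D|=81$ and $|\Z(D)|=9$, and let $D'=\langle z\rangle$. Then
$l(b_z)\le4$ or $k(\overline{b_z})\le18$.
\end{Lem}
\begin{proof}
The block $\overline b:=\overline{b_z}$ has abelian defect group $P:=D/D'$ of
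order $27$ and inertial quotient $H:=\C_E(z)$. By (B) we may assume that $|H|>4$.
Then $P$ is elementary abelian. Write $P=Z\times N$, where
$Z:=\Z(D)/D'=\langle w\rangle$ and $N$ is $H$-invariant. The subgroup
$H_0:=\C_H(Z)$ has index at most $2$ in $H$. It acts faithfully on $N$ and
preserves commutators, so it is a $3'$-subgroup of $\SL(2,3)$. Thus it acts
semiregularly on $N\setminus\{1\}$.

Let $A:=\Z(D)$, let $b_A$ be the corresponding block of $\C_G(A)$, and let $\beta$
be the block of $\C_G(A)/A$ dominated by $b_A$. Then $\beta$ has defect group
$D/A\cong N$ and inertial quotient $H_0$, so
\[k(\beta)=l(\beta)+8/|H_0|.\]
As $H_0\ne1$, Lemma~\ref{central}(i) for $b_A$ gives $k(\beta)\le6$. The preimage
of the centralizer of $w$ in $\C_G(z)/D'$ is an extension of $\C_G(A)$ by a
$3$-group, whereas $\N_G(A,b_A)/\C_G(A)$ is a $3'$-group. So the Fong--Reynolds
theorem shows that $l(\overline b_w)=l(\beta)$ (compare \cite[proof of
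Lemma~9]{C4}). All other elements of $wN$ have trivial stabilizer in $H$. Hence the
sum of the $l(\overline b_u)$ over the $H_0$-orbits on $wN$ equals $k(\beta)$.

Now apply Lemma~\ref{triples} to $\overline b$ with $P_0=1$. If $H\ne H_0$, then
$H$ interchanges $wN$ and $w^{-1}N$, so $2m_1+m_2=k(\beta)$. If $H=H_0$, then
$2m_1+m_2=2k(\beta)$. In this case $3\pi_N$ is the sum of the permutation matrices
of $\Irr(P/N)$. It has diagonal entries $1$, so $m_2=0$. Either way,
$k(\overline b)=3(m_1+m_2)\le3k(\beta)\le18$.
\end{proof}

\begin{Thm}\label{nonabel}
If $B$ is a $3$-block with defect group $D$ of order at most $81$, then
$k(B)\le|D|$.
\end{Thm}
\begin{proof}
By Theorem~\ref{abel} we may assume that $D$ is non-abelian. Then $D'\cap\Z(D)$
has order $3$. Let $z$ be a generator, and put $b:=b_z$,
$\overline b:=\overline{b_z}$ and $l:=l(b)$. In the first two cases we apply
Lemma~\ref{central} to $b$ with $A=D'=\langle z\rangle$.

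\textbf{Case 1:} $|D|=27$.\\
Let $\psi\in\Irr(B)$ and $d:=d^z_\psi$. If $h(\psi)=0$, then the $l$ numbers
$(d,e_\chi)$ are non-zero elements of $\ZZ[\omega]$ by Lemma~\ref{val}, and so
$(d,d)\ge l$. Otherwise $(d,d)\ge9\ge k(\overline b)\ge l$. The claim follows from
\eqref{frame}.

\textbf{Case 2:} $|D|=81$ and $|\Z(D)|=9$.\\
For a triple $\Delta=(e_1,e_2,e_3)$ of rank $r_\Delta$ put
$q_\Delta(x):=\frac13\sum_{i=1}^3|(x,e_i)|^2$. By Lemma~\ref{central}(ii) and
\eqref{frame},
\[\sum_\Delta q_\Delta(x)=(x,x),\qquad\sum_\Delta r_\Delta=l,\qquad
\sum_{\psi\in\Irr(B)}q_\Delta(d^z_\psi)=81r_\Delta.\]
Let $\mathcal S$ be the set of triples of rank $2$ with $e_1-e_2\notin\Lambda$.
We claim that $l-|\mathcal S|\le9$. This is clear for $l\le9$. Otherwise
$k(\overline b)\le18$ by Lemma~\ref{eighteen}. Consider the sum for $\overline C$
in \eqref{parts} with $\mu=\lambda$, and put $d_i:=3e_i$. Modulo $3$, a triple of
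rank $1$ contributes $0$, and a triple of rank $2$ contributes
$-(d_1-d_2)^\tp(d_1-d_2)$. So $\overline C$ has rank at most $|\mathcal S|$ modulo
$3$. The decomposition matrix of $\overline b$ has rank $l$ modulo $3$. Hence
Sylvester's rank inequality gives $|\mathcal S|\ge2l-k(\overline b)\ge l-8$, which
proves the claim.

Now define
\[q:=\frac1{18}\sum_{\Delta\in\mathcal S}q_\Delta+
\frac19\sum_{\Delta\notin\mathcal S}q_\Delta,\qquad c:=\frac{l-|\mathcal S|}9.\]
Then $0<c\le1$ and $\sum_\psi q(d^z_\psi)=81c$. It suffices to show that
$q(d)\ge c$ for every row $d=d^z_\psi$. Write $d=x+\omega y$ with $x,y\in\Lambda$.

Suppose that $h(\psi)=0$. If $x'\in\Lambda$ has height $0$, then the integers
$(x',e_i)$ are prime to $3$. For a triple of rank $2$ their sum is $0$, so the sum
of their squares is at least $6$. Thus $q_\Delta(x')\ge r_\Delta$ for all
$\Delta$, and $q(x')\ge c$. Since $x$ and $y$ do not both lie in $\Lambda_0$, at
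least two of $x$, $y$, $x-y$ have height $0$. Therefore
\[q(d)=\tfrac12\bigl(q(x)+q(y)+q(x-y)\bigr)\ge c.\]

Suppose that $h(\psi)>0$. Then $9$ divides $(d,d)$. If $(d,d)\ge18$, then
$q(d)\ge1$. So let $(d,d)=9$. By Lemma~\ref{val} for $B$ we have
$(d,\Lambda)\subseteq3\ZZ[\omega]$, that is, $x,y\in\Lambda_0$. By the same lemma
for $b$, the numbers $\alpha_\chi:=(d,e_\chi)/3$ lie in $\ZZ[\omega]$. Moreover,
$d=\sum\alpha_\chi e_\chi$ and $\sum|\alpha_\chi|^2=3$. Each triple on which
$\alpha$ does not vanish contributes at least $2$ to the last sum, so there is
only one such triple $\Delta$. If it has rank $2$, its coefficients are three
units with sum $0$. Then a unit multiple of $d$ equals
\[e_1+\omega^{\pm1}e_2+\omega^{\mp1}e_3=(e_1-e_3)+\omega^{\pm1}(e_2-e_3).\]
Both differences must lie in $\Lambda$, so $\Delta\notin\mathcal S$. In any event,
$q(d)=(d,d)/9=1\ge c$.

\textbf{Case 3:} $|D|=81$ and $|\Z(D)|=3$.\\
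Here $D$ has maximal class, and $M:=\C_D(D')$ has index $3$. Suppose that an
element of $E$ acts on $D/M$ and $M/D'$ by the signs $\epsilon$ and $\delta$.
Taking commutators, we see that it acts by $\epsilon\delta$ on $D'/\Z(D)$ and by
$\delta$ on $\Z(D)$. So $H:=\C_E(z)$ has order at most $2$, and its involution, if
there is one, has $(\epsilon,\delta)=(-1,1)$. In particular, a generator of the
center of $P:=D/\langle z\rangle$ has trivial stabilizer in $H$. The corresponding
subsection of $\overline b$ dominates a block with abelian defect group and
trivial inertial quotient. It has just one Brauer character, and \eqref{nine}
gives
\begin{equation}\label{small}
k_0(\overline b)+9\bigl(k(\overline b)-k_0(\overline b)\bigr)\le27.
\end{equation}

An essential subgroup $V$ for the fusion system of $\overline b$ is isomorphic to
$Z_3^2$, and its automizer contains $\SL(2,3)$. By the extension axiom, the
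inversion of $V$ extends to $P$. Hence $H\ne1$, and $V/\Z(P)$ is the
$(-1)$-eigenspace of $H$ on $P/\Z(P)$. So there is at most one essential subgroup.
Let $V$ be this eigenspace lifted to $P$ if $H\ne1$, and any maximal subgroup of
$P$ otherwise. By Alperin's fusion theorem, the elements of $P\setminus V$ are
fused only under $P\rtimes H$. They form six $P$-classes, and $H$ fixes at least
two of these. Counting also the center, we get $k(\overline b)-l\ge5$. Moreover,
the elements of $P\setminus V$ are fully centralized with centralizers of order
$9$. Thus $k_0(\overline b)\le9$ by \eqref{olsson}. As in the corresponding
step of \cite{AS}, \eqref{small} now gives $k(\overline b)\le11$. Hence $l\le6$.

A $2$-generator group of exponent $3$ has order at most $27$. So $D$ contains a
fully centralized element $u$ of order $9$. It is not central, and \eqref{olsson}
yields $k_0(B)\le27$. Finally, by \eqref{nine},
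\[k(B)\le k_0(B)+\frac{81\cdot6-k_0(B)}9\le78.\qedhere\]
\end{proof}

\end{document}
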